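\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Landau damping in every dimension]{Nonlinear Landau damping for the two-species screened Vlasov--Poisson system in every dimension, and the Gevrey-2 threshold on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
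We prove nonlinear Landau damping near Penrose-stable equilibria of the two-species screened Vlasov--Poisson system on $\R^d\times\R^d$, for every $d\ge1$ and for large initial distributions whose difference is small. The charge density and its derivatives decay at the rates of free transport, with no logarithmic loss. For $d\ge2$, five derivatives of the data suffice. For $d=1$ we require Gevrey-2 data whose radius is at least proportional to their amplitude, and a nonlinear instability shows that neither condition can be weakened. Large data had been treated only for $d\ge3$. The result on the line appears to be new even for small perturbations of a single species.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Landau Damping}
The electric field of a collisionless plasma can decay although the dynamics is reversible. Landau \cite{Landau} discovered this for the linearized equation, and Mouhot and Villani \cite{MV} proved it for the nonlinear equation on the torus. There the required regularity is dictated by plasma echoes: the theory reaches Gevrey-3 data \cite{IPWW3} and does not extend to Sobolev data \cite{Bed}. For the Coulomb interaction in the whole space, damping is known near the Poisson equilibrium in dimensions three \cite{IPWW} and two \cite{IN}.

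For the screened interaction, Bedrossian, Masmoudi and Mouhot \cite{BMM} proved damping near general Penrose-stable equilibria in $\R^3$. Han-Kwan, Nguyen and Rousset \cite{HNR} obtained the free-transport rates for $d\ge3$ up to a logarithm; see also \cite{Ng}. Huang, Nguyen and Xu removed the logarithm \cite{HNX1} and reached $d=2$ \cite{HNX2}. These works concern small perturbations of one species. On the line, Iacobelli, Rossi and Widmayer \cite{IRW} proved long-time stability of the vacuum, and Wei \cite{Wei} proved its global stability for small Gevrey-2 data. As far as we know, a nonzero equilibrium on the line has not been treated; compare the remarks in \cite{HNX2,HL}.

We study the two-species system
\begin{equation}\label{VP}
\p_tF^\pm+v\cdot\nabla_xF^\pm\pm E\cdot\nabla_vF^\pm=0,\qquad
E=\sigma\nabla(I-\Delta)^{-1}\rho,\qquad \rho=\int_{\R^d}(f^+-f^-)\,dv,
\end{equation}
where $F^\pm=\mu^\pm(v)+f^\pm$ and $\sigma\in\{1,-1\}$. Wang, Xiao and Xiong \cite{WXX} observed that $f^\pm$ need not be small if $f^+-f^-$ is. Under this quasi-neutrality condition, with $\sigma=1$ and $\mu^+=\mu^-$, they proved for $d\ge3$ that $\rho$ decays like $t^{-d}$ and $\nabla\rho$ like $t^{-d-1}\log t$. Our aim is to cover all dimensions, to remove the logarithm, and to find the exact regularity needed on the line.

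\subsection{Main Results}
The system is autonomous, and we prescribe the data at time one: $f^\pm|_{t=1}=\fin^\pm$. Put $\mu=\mu^++\mu^-$ and $\hat u(k)=\int e^{-ik\cdot x}u\,dx$.

\begin{assumption}[Regularity condition]\label{A1}
The profiles $\mu^\pm$ are real Schwartz functions.
\end{assumption}

\begin{assumption}[Penrose stability condition]\label{A2}
For $a\in[0,1]$, $\omega\in\mathbb S^{d-1}$ and $\operatorname{Re}\mathsf z\ge0$,
\[
\sigma a\int_0^\infty e^{-\mathsf zu}\,u\,\hat\mu(u\omega)\,du\ne1 .
\]
\end{assumption}

With $a=(1+|k|^2)^{-1}$, compactness shows that this is the usual uniform Penrose condition, as in \cite{WXX}. Both assumptions are in force throughout. We measure the data by
\[
\|f\|_N=\max_{|\alpha|\le N}\sup_{x,v}\la x,v\ra^{2d+2}|\p^\alpha_{x,v}f|,\qquad
\|f\|_{G^\gamma_R}=\sup_{N\ge0}\frac{R^N}{(N!)^\gamma}\|f\|_N ,
\]
with weight $\la v\ra^{2d+2}$ for functions of $v$ alone. Uniqueness refers to classical solutions with $\rho\in L^\infty_{\rm loc}([1,\infty);W^{1,\infty})$.

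\begin{theorem}\label{T1}
Let $d\ge2$, $N\ge5$ and $M_0\ge1$. There are $\ve_0,C>0$, depending on $d,N,M_0,\mu^\pm$, such that if
\[
\|\fin^\pm\|_N\le M_0,\qquad \|\fin^+-\fin^-\|_N\le\ve\le\ve_0,
\]
then \eqref{VP} has a unique global solution. For $t\ge1$, $1\le p\le\infty$ and $0\le n\le N-4$,
\[
\|\nabla^n\rho(t)\|_{L^p}\le C\ve\,t^{-n-d+d/p},\qquad \|E(t)\|_{L^\infty}\le C\ve\,t^{-d-1}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $d=1$. There is $C_\mu>0$, depending only on $\mu$, with the following property. Let $R_0>0$, $M_0\ge1$ and $\|\mu^\pm\|_{G^2_{R_0}}<\infty$. There are $\ve_0,C>0$, depending on $R_0,M_0,\mu^\pm$, such that if
\begin{equation}\label{hyp}
\|\fin^\pm\|_{G^2_{R_0}}\le M_0,\qquad C_\mu\|\fin^++\fin^-\|_1\le R_0,\qquad
\|\fin^+-\fin^-\|_{G^2_{R_0}}\le\ve\le\ve_0,
\end{equation}
then \eqref{VP} has a unique global solution. For $t\ge1$, $1\le p\le\infty$ and all $n\ge0$,
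\begin{equation}\label{decay}
\|\p_x^n\rho(t)\|_{L^p}\le C^{n+1}(n!)^2\,\ve\,t^{-n-1+1/p},\qquad \|E(t)\|_{L^\infty}\le C\ve\,t^{-2}.
\end{equation}
\end{theorem}

The order $2$, and the linear relation between radius and amplitude, are both optimal.

\begin{theorem}\label{T3}
Let $d=1$, let $\mu$ be even with $\int_0^\infty ue^u|\hat\mu(u)|\,du\le\frac1{10}$, and let
\[
f_*(x,v)=\frac{\sigma M}4\sech\frac{\pi(x-v)}2\,\sech\frac{\pi v}2,\qquad M>0 .
\]
There are analytic data $f^\pm_{{\rm in},j}$ and times $t_j$ such that $\|f^\pm_{{\rm in},j}-f_*\|_{G^\gamma_R}\to0$ whenever
\[
\gamma>2\text{ and }R>0,\qquad\text{or}\qquad \gamma=2\text{ and }R\le M/5000,
\]
while the solutions exist on $[1,t_j]$ and $t_j^{11}\|\p_x^{11}\rho_j(t_j)\|_{L^2}\to\infty$.
\end{theorem}

\begin{corollary}\label{Cor}
In Theorem \ref{T1} there are profiles $f^\pm_\infty$ with
\[
\|f^\pm(t,x+tv,v)-f^\pm_\infty(x,v)\|_{L^\infty}\le C\ve\,t^{1-d}.
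\]
In Theorem \ref{T2}, put $A(t,v)=\int_1^tsE(s,sv)\,ds$. Then $f^\pm(t,x+tv\mp A(t,v),v)$ converges locally uniformly as $t\to\infty$, at the rate $\ve t^{-1}\log(2t)$.
\end{corollary}

\begin{remark}
If $\mu^\pm$ and $\fin^\pm$ are Gevrey of some order $\gamma<2$, then $R_0$ can be taken as large as we like, so Theorem \ref{T2} allows every amplitude. For small data any $R_0>0$ is allowed. In particular, $\mu^-=0$ and $\fin^-=0$ gives Landau damping for the one-species screened equation on the line, near every Gevrey-2 Penrose-stable equilibrium satisfying Assumption \ref{A1}.
\end{remark}

\begin{remark}
In Theorem \ref{T3}, $M$ may be arbitrarily small, and sufficiently hot Maxwellians are admissible. The distributions $F^\pm$ are nonnegative if $\sigma=1$ and $\mu^\pm\ge0$. For $\sigma=-1$ they are nonnegative if $\mu^\pm=\Theta^{-1}\sech(v/\Theta)$ with $\Theta$ large and $M$ small. The theorem rules out uniform decay estimates in weaker classes. It does not say that an individual solution never damps.
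\end{remark}

\begin{remark}
Theorem \ref{T1} asks for more smoothness and localization than \cite{WXX}, where the data have two derivatives and $\mu$ has finitely many. We have not optimized this.
\end{remark}

\subsection{Key Challenges and Proof Strategy}
The following heuristic explains the role of the dimension. At time $t$ the large part of the solution looks locally like a cold beam of density $Mt^{-d}$. A wave of number $k$ can grow on this beam at the rate $\sqrt M\,t^{-d/2}|k|/\la k\ra$, and phase mixing makes $k=\eta/t$. For $d\ge3$ the rate is integrable, which is why the interaction becomes negligible at large times in \cite{WXX}. For $d=2$ it stays of order one on the time scale $t\sim|\eta|$. For $d=1$ the total growth is about $\exp(c\sqrt{M|\eta|})$.

We therefore invert the whole operator obtained by linearizing at the large free solution, and then show that the remainder is quadratic. For $d\ge2$ the large part of this operator is contractive at high regularity, and it can move up and down the regularity scale at bounded cost. Hence one of its powers is small at fixed regularity. For $d=1$ we use time-dependent Gevrey weights which absorb the growth above. The background $\mu$ then produces two logarithmic divergences, one in the resolvent and one in the quadratic term. Each is removed by a cancellation together with interpolation between three consecutive derivatives, which costs only a constant in a Gevrey class.

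The Lagrangian decomposition and the straightening of characteristics in Section \ref{S3} come from \cite{HNR}. The cancellation in the resolvent was exploited in \cite{HNX1}. Two ideas in Section \ref{S4} are due to Wei \cite{Wei}: parametrizing characteristics by a boundary value problem, and letting the weight of the $n$-th derivative depend on $n/\sqrt t$. The passage from linear to nonlinear growth in Section \ref{S6} follows the scheme of Guo and Strauss \cite{GS}.

\subsection{Preliminary Lemmas}
For functions on $\R^d$ let $|u|_0=\|u\|_{L^1}+\|u\|_{L^\infty}$. Let $|\nabla^nu|_0$ be the maximum over derivatives of order $n$, and $|u|_n=\max_{j\le n}|\nabla^ju|_0$. Fix $\delta=1/8$ and $\Phi(t)=1-t^{-\delta}$, so that for $\Lambda\ge1$
\begin{equation}\label{Gr}
\int_1^ts^{-1-\delta}e^{\Lambda\Phi(s)}ds\le8\Lambda^{-1}e^{\Lambda\Phi(t)}.
\end{equation}
For $1\le s\le t$ and $q,z\in\R^d$ we write
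\[
\lambda_s=1-\frac st,\qquad \kappa_s=\frac1s-\frac1t=\frac{\lambda_s}s,\qquad V^0=q-\frac zt,\qquad Q^0_s=q+\kappa_sz .
\]
Norms of integrals over $z$ are taken in the variable $q$.

\begin{lemma}\label{L1}
{\rm(i)} The operators $D_0=(I-t^{-2}\Delta)^{-1}$, $D_1=t^{-1}\nabla D_0$ and $D_2=t^{-2}\Delta D_0$ are bounded for $|\cdot|_0$, uniformly in $t$. Also $|D_iu|_0\le Ct^{-1}|\nabla u|_0$ for $i=1,2$.

{\rm(ii)} $\big|\int|u(Q^0_s)|\la V^0\ra^{-d-1}dz\big|_0\le Cs^d|u|_0$ and $\big|\int\la z\ra^{-d-1}\la V^0\ra^{-d-1}dz\big|_0\le C$.
\end{lemma}

Let $\mathsf k_\omega(u)=u\hat\mu(u\omega)$, and let $\Gamma(a,\omega,\cdot)$ solve the Volterra equation $\Gamma=\sigma a\mathsf k_\omega+\sigma a\mathsf k_\omega*\Gamma$ on $[0,\infty)$. Define
\[
\hat G(\tau,k)=|k|\,\Gamma\big((1+|k|^2)^{-1},k/|k|,|k|\tau\big),\qquad \hat K_\tau(\xi)=\tau\hat G(\tau,\xi/\tau).
\]

\begin{lemma}\label{L2}
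The function $\hat G$ is bounded, and $K_\tau=\nabla\cdot H_\tau$ with $|H_\tau|_j\le C_j\min(1,\tau)$ for all $j$. Put $\mathsf h_j=\sup_\tau\max_{0\le i\le2}|\nabla^{j+i}H_\tau|_0$. If $d=1$ and $\|\mu\|_{G^2_{R_0}}<\infty$, then $\mathsf h_j\le C(j!)^2(60/R_0)^j$.
\end{lemma}

Both lemmas are proved in the Appendix. Section \ref{S2} sets up a fixed point problem. Sections \ref{S3} and \ref{S4} contain the estimates for $d\ge2$ and $d=1$, and Section \ref{S5} closes the iteration. Theorem \ref{T3} is proved in Section \ref{S6}.

\section{Iteration Framework and the Resolvent}\label{S2}
\subsection{Characteristic Representation of the Charge Density}
Set
\begin{gather*}
h^\pm(z,v)=\fin^\pm(z+v,v),\qquad h=h^++h^-,\qquad g^\pm(t,z,v)=f^\pm(t,z+tv,v),\\
P(t,q)=t^d\rho(t,tq),\qquad e(t,q)=E(t,tq).
\end{gather*}
The decay estimates amount to bounds on $P$ that are uniform in time. We have
\begin{equation}\label{field}
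e=\sigma t^{-d}D_1P=\nabla\varphi,\qquad\varphi=\sigma t^{-d-1}D_0P,\qquad P=\int(g^+-g^-)(t,z,V^0)\,dz .
\end{equation}
The function $\mu^\pm+g^\pm$ is constant along the measure-preserving flow
\begin{equation}\label{flow}
\dot Z=\mp t\,e(t,Q),\qquad\dot V=\pm e(t,Q),\qquad Q=V+Z/t .
\end{equation}

Given a continuous $P$ with $|P(t)|_1$ locally bounded, define $e$ by \eqref{field} and transport $\mu^\pm+h^\pm$ by \eqref{flow}. Let $\mathcal N(P)$ be the resulting rescaled charge. We must solve $P=\mathcal N(P)$. Duhamel's formula for $g^\pm-h^\pm$ gives
\begin{equation}\label{Duh}
\mathcal N(P)=P_0-\sum_\pm\int_1^t\!\!\int e(s,Q^\pm(s))\cdot B^\pm(s,Z^\pm(s),V^\pm(s))\,dz\,ds,
\end{equation}
where $(Z^\pm,V^\pm)(t)=(z,V^0)$ and
\[
P_0=\int(h^+-h^-)(z,V^0)\,dz,\qquad B^\pm(s,z,v)=\nabla\mu^\pm(v)+(\nabla_v-s\nabla_z)h^\pm(z,v).
\]
Replace the characteristics in \eqref{Duh} by the free ones and integrate by parts in $z$. This yields the linear terms
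\[
L_\mu P=-\int_1^t\!\!\int e(s,Q_s^0)\cdot\nabla\mu(V^0)\,dz\,ds,\qquad
L_hP=-\nabla_q\cdot\int_1^t\!\lambda_s\!\int e(s,Q^0_s)h(z,V^0)\,dz\,ds .
\]
We define $\mathcal R$ by $\mathcal N(P)=P_0+L_\mu P+L_hP+\mathcal R(P)$. The equation becomes
\begin{equation}\label{fix}
P=\mathcal T(P):=(I-L_\mu-L_h)^{-1}\big(P_0+\mathcal R(P)\big).
\end{equation}

\subsection{The Resolvent}
On $\hat\rho(\cdot,k)$, the operator $L_\mu$ is convolution in time with $\sigma|k|^2(1+|k|^2)^{-1}\tau\hat\mu(\tau k)$, whose resolvent kernel is $\hat G$. Hence $(I-L_\mu)^{-1}=I+\mathcal G$, where
\[
\mathcal GS(t)=\int_1^t\frac{S(s)\circledast K_{t-s}}{t-s}\,ds,\qquad
\widehat{u\circledast K}(\xi)=\hat u(s\xi/t)\,\hat K(\lambda_s\xi).
\]
One of $s/t$ and $\lambda_s$ is at least $1/2$, so Young's inequality gives $|u\circledast K|_0\le C|u|_0|K|_0$. For any first derivative $\p$,
\begin{equation}\label{Leib}
\p(u\circledast K)=\p u\circledast K+u\circledast\p K=\frac ts\,\p u\circledast K=\frac1{\lambda_s}\,u\circledast\p K .
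\end{equation}
Let $K$ be a derivative of order $j$ of $K_{t-s}$. Since $K_{t-s}=\nabla\cdot H_{t-s}$, we get
\begin{equation}\label{three}
\frac{|u\circledast K|_0}{t-s}\le\frac{C\mathsf h_j}t\begin{cases}|u|_0,&s\le t/2,\\ |\nabla u|_0,&s\ge t/2,\end{cases}
\qquad
\frac{|\p u\circledast K|_0}{t-s}\le\frac{C\mathsf h_j\,t}{(t-s)^2}|u|_0,
\end{equation}
where $C$ depends only on $d$.

\begin{lemma}\label{L3}
Let $P=S+\mathcal GS$, and let all suprema below be over $1\le s\le t$. Then
\begin{gather}
|P(t)|_n\le C_n\sup|S(s)|_{n+1},\qquad |P(t)|_n\le C_n\log(2t)\sup|S(s)|_n,\label{G1}\\
t^d|\nabla^ne(t)|_0+t^{d-1}|\nabla^n\nabla\cdot e(t)|_0\le C\sup|\nabla^nS(s)|_0+C_n\sup|S(s)|_{n-1},\label{G2}
\end{gather}
where $C$ is independent of $n$ and the last term is absent for $n=0$.
\end{lemma}

\begin{proof}
The Leibniz rule in \eqref{Leib}, together with \eqref{three} and Lemma \ref{L2}, gives \eqref{G1}. For $i=1,2$, Lemma \ref{L1} and the last identity in \eqref{Leib} give
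\[
\frac{|D_i(u\circledast\p^\alpha K_{t-s})|_0}{t-s}\le C_\alpha\la t-s\ra^{-2}|u|_0 .
\]
This is integrable in $s$. Since $e=\sigma t^{-d}D_1P$ and $\nabla\cdot e=\sigma t^{1-d}D_2P$, the Leibniz rule gives \eqref{G2}.
\end{proof}

\section{Large-Time Analysis in Dimensions $d\ge2$}\label{S3}
Assume $\|\fin^\pm\|_N\le M_0$ and put $m=N-2\ge3$. Our unknown is $S=(I-L_\mu)P$, measured by
\[
\|S\|_X=\sup_{t\ge1}\big(|S(t)|_{m-1}+t^{-\delta}|\nabla^mS(t)|_0\big).
\]

\subsection{The Linearized Operator}
\begin{proposition}\label{P31}
Let $\mathcal A=L_h(I+\mathcal G)$. Then $\|(I-\mathcal A)^{-1}\|_{X\to X}\le C(d,N,M_0,\mu)$.
\end{proposition}

\begin{proof}
For $\Lambda\ge1$ and $j\ge0$ define
\[
\mathsf n_{-1}(S)=\sup_te^{-\Lambda\Phi}|S|_{m-1},\quad
\mathsf n_j(S)=\sup_te^{-\Lambda\Phi}t^{-j-\delta}|\nabla^{m+j}S|_0,\quad
\|S\|_{(j)}=\max_{-1\le i\le j}\mathsf n_i(S).
\]
The norm $\|\cdot\|_{(0)}$ is equivalent to that of $X$. Split $\mathcal A=\mathcal A_h+\mathcal A'$, where
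\[
\mathcal A_hS=-\int_1^t\lambda_s\int(\nabla\cdot e)(s,Q_s^0)\,h(z,V^0)\,dz\,ds .
\]
Both $|\mathcal A'S|_m$ and $|\mathcal A_hS|_{m-1}$ are at most $C\int_1^t|e|_m\,ds$. By \eqref{G2} and \eqref{Gr},
\begin{equation}\label{lot}
\|\mathcal A'S\|_{(0)}+\mathsf n_{-1}(\mathcal A_hS)\le C\Lambda^{-1}\|S\|_{(0)} .
\end{equation}

\emph{Step 1. Three estimates.} Suppose for now that $\|h\|_n<\infty$ for all $n$. We claim that for $i,j\ge0$ with $|i-j|\le1$,
\begin{equation}\label{ladder}
\mathsf n_j(\mathcal A_hS)\le\frac{C\|h\|_1}{j+\delta}\,\mathsf n_i(S)+\frac{C_j(h)}\Lambda\|S\|_{(i)},
\end{equation}
with $C$ independent of $j$.

Apply $n=m+j$ derivatives, and consider first the term in which all of them fall on $\nabla\cdot e$. By Lemma \ref{L1}, its $z$-integral, including the factor $\lambda_s$, is bounded by $C\|h\|_1$ times each of
\[
|\nabla^{n+1}e(s)|_0,\qquad|\nabla^n\nabla\cdot e(s)|_0,\qquad s|\nabla^{n-1}\nabla\cdot e(s)|_0 .
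\]
For the third bound, integrate by parts using $\lambda_s(\p_lu)(Q_s^0)=s\,\p_{z_l}[u(Q^0_s)]$. We use the three bounds for $i=j+1$, $j$ and $j-1$, respectively. Since $d\ge2$, \eqref{G2} bounds the chosen one by
\[
e^{\Lambda\Phi(s)}\big(Cs^{j-1+\delta}\mathsf n_i(S)+C_js^{j-1}\|S\|_{(i)}\big).
\]
The other Leibniz terms are at most $C_j(h)|\nabla\cdot e(s)|_{n-1}\le C_j(h)e^{\Lambda\Phi(s)}s^{j-1}\|S\|_{(i)}$. Integrating in $s$ and using \eqref{Gr} proves \eqref{ladder}. With $i=j=0$, the same argument gives $\|\mathcal A_h\|_{(0)\to(0)}\le C\|h\|_m$ uniformly in $\Lambda$, without the extra smoothness.

\emph{Step 2. A power of $\mathcal A$ is small.} By \eqref{lot} and \eqref{ladder}, $\mathcal A_h$ maps $\|\cdot\|_{(j)}$ to $\|\cdot\|_{(j+1)}$ uniformly in $\Lambda$. Apply \eqref{ladder} along the indices $0,1,\dots,k,k-1,\dots,0$. For smooth $h$ this gives
\[
\|\mathcal A_h^{2k}\|_{(0)\to(0)}\le\frac{(C\|h\|_1)^{2k}}{\delta\,k!\,(k-1)!}+\frac{C_k(h)}\Lambda .
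\]
In general, let $h_r$ be the mollification of $h$ at scale $r\le1$. Then $\|h_r\|_m\le CM_0$, $\|h-h_r\|_m\le CrM_0$ and $\|h_r\|_n\le C_{n,r}M_0$. Hence
\[
\|\mathcal A^{2k}\|_{(0)\to(0)}\le\frac{(CM_0)^{2k}}{\delta\,k!\,(k-1)!}+C_{k,M_0}\,r+\frac{C_{k,M_0,r}}\Lambda .
\]
Choose $k$, then $r$, then $\Lambda$ so that this is at most $1/2$. The Neumann series of $\mathcal A$ then converges.
\end{proof}

\subsection{The Nonlinear Remainder}
\begin{proposition}\label{P32}
If $P=S+\mathcal GS$ with $\|S\|_X\le\ve$ and $\ve$ is small, then $\|\mathcal R(P)\|_X\lesssim\ve^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{L3},
\begin{equation}\label{e2}
|e(s)|_m\lesssim\ve s^{-d+\delta},\qquad|e(s)|_{m-1}\lesssim s^{-d-1}|P(s)|_m\lesssim\ve s^{-d-1+2\delta}.
\end{equation}
Fix a species in \eqref{Duh} and put $\varpi_s=\ve s^{-d+2\delta}$. The displacements are
\begin{gather*}
\zeta=Z(s)-z=\pm\int_s^t\tau e(\tau,Q)\,d\tau,\qquad\nu=V(s)-V^0=\mp\int_s^te(\tau,Q)\,d\tau,\\
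\xi=Q(s)-Q_s^0=\pm\int_s^t(\tau/s-1)\,e(\tau,Q)\,d\tau .
\end{gather*}
Differentiate these identities and argue by induction on $n$, absorbing the term $\nabla e\,\nabla_q^n\xi$ by smallness. We obtain
\begin{equation}\label{disp}
s^{-1}|\nabla_q^n\zeta|+|\nabla_q^n\nu|+|\nabla^n_q\xi|\lesssim\begin{cases}\varpi_s,&n\le m-1,\\ \ve t^\delta s^{1-d},&n=m.\end{cases}
\end{equation}
Since $\tau/s-1\le\tau\kappa_s$ and $\tau\kappa_\tau\le1$, we also have $|\xi|\lesssim\kappa_ss\varpi_s$ and $|\nabla_z\xi|\lesssim\kappa_s\varpi_s$. Thus $z'=z+\xi/\kappa_s$ is a global change of the variable $z$, with Jacobian $1+O(\varpi_s)$, and
\[
Q(s)=q+\kappa_sz',\qquad Z(s)=z'+O(s\varpi_s),\qquad V(s)=q-z'/t+O(\varpi_s).
\]
For $|\alpha|+|\beta|\le m+1$ we have $|\p_v^\alpha\p_z^\beta B|\lesssim\la v\ra^{-d-1}(\mathbf 1_{\beta=0}+s\la z\ra^{-d-1})$. Change to the variable $z'$ and apply Lemma \ref{L1}. Using $s^2\le s^d$, we get
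\begin{gather}
\Big|\int|u(Q)|\,|\p^\alpha_v\p_z^\beta B(s,Z,V)|\,dz\Big|_0\lesssim\begin{cases}s^d|u|_0,&\beta=0,\\ s|u|_0,&\beta\neq0,\end{cases}\label{av1}\\
\Big|\int\big[u(Q)\p_v^\alpha B(s,Z,V)-u(Q^0_s)\p_v^\alpha B(s,z,V^0)\big]dz\Big|_0\lesssim\varpi_ss^d|u|_0\qquad(|\alpha|\le m).\label{av2}
\end{gather}

Now differentiate $\mathcal R(P)$ at most $m$ times under the integrals. The terms containing no derivative of a displacement pair with the free terms. By \eqref{av2} they contribute $\varpi_ss^d|e|_m\lesssim\ve^2s^{-d+3\delta}$. In the other terms, each derivative of $\zeta$ comes with a $z$-derivative of $B$. By \eqref{disp} and \eqref{av1} they obey the same bound, unless a displacement is differentiated $m$ times. In that case they are at most
\[
s^d\,\ve t^\delta s^{1-d}|e|_1\lesssim\ve^2t^\delta s^{-d+2\delta},
\]
and this occurs only in $\nabla^m\mathcal R$. Both powers of $s$ are integrable.
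\end{proof}

\section{Large-Time Analysis on the Line}\label{S4}
Here $d=1$, $\p=\p_q$, and the first two conditions in \eqref{hyp} hold. In Sections \ref{S41} and \ref{S42}, $C$ is an absolute constant. The constant $C'$ may depend on $n_0,R_0,M_0,\mu^\pm$, but not on $\Lambda$.

\subsection{Time-Dependent Gevrey Weights}\label{S41}
Let $R=R_0/1000$. Let $n_0\ge\sqrt R$ be a positive integer and $\Lambda\ge1$; both are chosen in Section \ref{S42}. Put
\[
\nu_i=i+n_0,\qquad r_i(t)=Re^{2t^{-\delta}}\Big(\frac1{\nu_i}+\frac1{\nu_i+\sqrt{Rt}}\Big),\qquad w_n=r_1\cdots r_n,\qquad\beta_n=\frac{w_n}{n!},
\]
with $w_0=1$. The norm is
\[
\|P\|_Y=\sum_{n\ge0}p_n,\qquad p_n=\sup_{t\ge1}e^{-\Lambda\Phi(t)}\beta_n(t)|\p^nP(t)|_0 .
\]
For $1\le\tau\le t$ define
\[
\eta_n=\frac{(n+1)\nu_{n+1}}R,\qquad\omega_n(\tau)=\frac{\sqrt R}{128\sqrt\tau}\frac{\eta_n}{\eta_n+\tau},\qquad\Omega_n(\tau)=\int_\tau^t\omega_n,\qquad\theta_\tau=\tau^{-\delta}-t^{-\delta}.
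\]
By concavity, $\delta\tau^{-\delta}\lambda_\tau\le\theta_\tau\le1$. Let $\ell=5/6$.

\begin{lemma}\label{L41}
{\rm(a)} $\binom nj\beta_n\le\beta_j\beta_{n-j}$, and $w_{j_1+\dots+j_k}\le w_k\prod_i(w_{j_i}/w_1)$ if all $j_i\ge1$.

{\rm(b)} $\eta_n/15\le\beta_n/\beta_{n+1}\le\eta_n$, and $\eta_n\le\eta_{n+1}\le4\eta_n$.

{\rm(c)} $\binom nj\beta_{n-1}\le C'\ell^j\beta_j\beta_{n-1-j}$ if $n\ge1$ and $j\le n/2$.

{\rm(d)} $\beta_n(t)\le\beta_n(\tau)e^{-2n\theta_\tau}$. For $n\ge n_0$, $\beta_n(t)\le\beta_n(\tau)e^{-2n\theta_\tau-\Omega_n(\tau)}$.

{\rm(e)} $\sum_{j\ge1}\beta_j(1)(j!)^2(60/R_0)^j$ is finite and tends to $0$ as $n_0\to\infty$.
\end{lemma}

\begin{proof}
The $r_i$ decrease in $i$ and in $t$, and $R/\nu_i\le r_i\le15R/\nu_i$. This gives (a), (b) and the first part of (d). It also gives $\beta_j(j!)^2\le(15R)^j/\binom{j+n_0}j$, so (e) follows by dominated convergence.

In (c) we have $\binom nj\le2\binom{n-1}j$ and
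\[
\frac{w_{n-1}}{w_jw_{n-1-j}}\le\prod_{i=1}^j\frac{r_{i+j-1}}{r_i}.
\]
If $j\ge n_0+2$, then $\nu_{i+j-1}\ge\frac32\nu_i$, so each factor is at most $5/6$. Otherwise each factor is at most $1$.

Finally, for $n\ge n_0$ we have $n\nu_n\ge R\eta_n/4$ and $\nu_n^2\le2R\eta_n$. Therefore
\[
-\p_t\log\big(e^{-2nt^{-\delta}}w_n\big)\ge\sum_{i\le n}\frac{\sqrt R\,\nu_i}{4\sqrt t\,(\nu_i+\sqrt{Rt})^2}\ge\frac{\sqrt R}{16\sqrt t}\,\frac{n\nu_n}{\nu_n^2+Rt}\ge\omega_n(t).\qedhere
\]
\end{proof}

The field at time $\tau$ enters the density at time $t$ through the quantities
\[
\be_{k,i}(\tau)=\beta_k(t)e^{k\theta_\tau}|\p^{k+i}e(\tau)|_0,\qquad i=0,1,2 .
\]

\begin{lemma}\label{L42}
Let $p_k^*=\sum_{|j-k|\le3}p_j$. Then
\begin{equation}\label{env}
\be_{k,i}(\tau)\le C_ke^{\Lambda\Phi(\tau)}p_k^*\,\frac{\eta_k^{i+1}}{(\eta_k+\tau)^2}\,e^{-k\theta_\tau-\Omega_k(\tau)},
\end{equation}
where $C_k=C$ for $k\ge n_0$ and $C_k=C'$ for $k<n_0$. Moreover,
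\begin{gather}
\int_1^t\lambda_\tau\frac{\eta_k^2}{(\eta_k+\tau)^2}e^{-\Omega_k(\tau)}d\tau\le\frac CR,\label{crit}\\
\int_1^t\Big(\sqrt\tau\,\be_{k,0}+\lambda_\tau\be_{k,1}+\lambda_\tau\sqrt{\be_{k,0}\be_{k,2}}+\tau^{-3/4}\lambda_\tau^2\be_{k,2}\Big)d\tau\le C'e^\Lambda p_k^*,\label{high}\\
\ell^k\beta_k(t)e^{k\theta_\tau}|\p^k\varphi(\tau)|_2\le C'e^\Lambda\ell^{k/2}\tau^{-2}\|P\|_Y.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{field}, $|\p^j\varphi|_0\le C\tau^{-2}|\p^jP|_0$, and $|\p^j\varphi|_0\le C|\p^{j-2}P|_0$ if $j\ge2$. With Lemma \ref{L41}(b),(d), this gives \eqref{env} and \eqref{low}. For $k<n_0$ we use only the first bound, and $\Omega_k\le C'$.

The function $\tau^2\omega_k(\tau)$ is increasing, so $\Omega_k(\tau)\ge\tau\lambda_\tau\omega_k(\tau)$. The integral in \eqref{crit} is therefore
\[
\frac{128^2}R\int_1^t\tau\lambda_\tau\omega_k^2e^{-\Omega_k}d\tau\le\frac{128^2}R\int_1^t\omega_k\Omega_ke^{-\Omega_k}d\tau\le\frac{128^2}R .
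\]
This also bounds the two middle terms of \eqref{high}. Next, $\lambda_\tau^2\eta_ke^{-k\theta_\tau}\le C'\tau^{2\delta}=C'\tau^{1/4}$. Hence the first and last integrands in \eqref{high} are at most $C'e^\Lambda p_k^*\,\omega_ke^{-\Omega_k}$, and $\int\omega_ke^{-\Omega_k}d\tau\le1$.
\end{proof}

\subsection{The Linearized Operator}\label{S42}
\begin{proposition}\label{P43}
If $C_\mu$ is large enough, then $n_0$ and $\Lambda$ can be chosen, depending on $R_0,M_0,\mu$, so that $(I-L_\mu-L_h)^{-1}$ is bounded on $Y$, uniformly over the data.
\end{proposition}

\begin{proof}
Expand $\p^n\mathcal GS$ by \eqref{Leib}, with $j$ derivatives on the kernel and $l=n-j$ on $S$. Put $S_l=\sup_{s\le t}|\p^lS(s)|_0$. We use \eqref{three} and
\begin{equation}\label{min}
\int_0^\infty\min(A,Bs^{-2})\,ds=2\sqrt{AB}.
\end{equation}
The time integral is then at most $C\mathsf h_j(S_l+\sqrt{S_{l-1}S_{l+1}})$ if $l\ge1$, and $C\mathsf h_j(S_0+S_1)$ if $l=0$. Since $\beta_l^2\le C\beta_{l-1}\beta_{l+1}$ and $e^{-\Lambda\Phi}\beta_l$ decreases in time,
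\begin{equation}\label{GY}
\|\mathcal GS\|_Y\le C\sum_j\beta_j(1)\mathsf h_j\,\Big(\|S\|_Y+\sup_te^{-\Lambda\Phi}|\p S|_0\Big).
\end{equation}

Let $\mathsf c_j=\beta_j(1)\max_{i=0,1}\sup\la z,v\ra^4|\p_v^{j+i}h|$. By \eqref{hyp}, $\mathsf c_0\le CR/C_\mu$. By Lemmas \ref{L2} and \ref{L41}(e), we can fix $n_0$ so that
\[
\sum_j\beta_j(1)\mathsf h_j\le\mathsf h_0+1,\qquad\sum_j\mathsf c_j\le CR/C_\mu .
\]
The Leibniz rule and Lemma \ref{L1} give
\[
\beta_n(t)|\p^nL_hP(t)|_0\le C\sum_{j+k=n}\mathsf c_j\int_1^t\lambda_\tau(\be_{k,0}+\be_{k,1})\,d\tau .
\]
For $k\ge n_0$ we have $\eta_k\ge1$, so the integral is at most $CR^{-1}e^{\Lambda\Phi(t)}p_k^*$ by \eqref{crit}. For $k<n_0$ it is at most $C'\Lambda^{-1}e^{\Lambda\Phi(t)}p_k^*$ by \eqref{env} and \eqref{Gr}. Likewise,
\[
|\p L_hP(t)|_0\le C'\int_1^t\tau^{-2}|P|_3\,d\tau\le C'\Lambda^{-1}e^{\Lambda\Phi(t)}\|P\|_Y .
\]
Together with \eqref{GY}, this yields
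\[
\|(I+\mathcal G)L_h\|_{Y\to Y}\le C(\mathsf h_0+1)/C_\mu+C'/\Lambda .
\]
The number $\mathsf h_0$ depends only on $\mu$. Choose $C_\mu$, and then $\Lambda$, so that the right side is at most $1/2$. Since $I+\mathcal G$ is bounded by \eqref{GY}, so is
\[
(I-L_\mu-L_h)^{-1}=\big(I-(I+\mathcal G)L_h\big)^{-1}(I+\mathcal G).\qedhere
\]
\end{proof}

\subsection{Estimates on the Characteristic Flow}
From now on $n_0$ and $\Lambda$ are fixed, implicit constants may depend on them, and $\|P\|_Y\le\ve$ with $\ve$ small. To a function $u$ of $q$ and other variables we attach three sequences, pointwise in all variables:
\[
[u]_n=\beta_n(t)|\p^nu|,\qquad[u]^\flat_n=\ell^n[u]_n,\qquad[u]^\sharp_0=|u|,\quad[u]_{n+1}^\sharp=[\p u]_n .
\]
We write $[u]\lesssim\varrho$ if $[u]_n\le\varrho\,a_n$, where the sequence $a$ is independent of all variables and $\sum a_n\lesssim1$. The same convention applies to $\flat$ and $\sharp$. By Lemma \ref{L41}(a),(c), with $*$ denoting convolution of sequences,
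\begin{equation}\label{prod}
[uv]\le[u]*[v],\qquad[uv]^\flat\le[u]^\flat*[v]^\flat,\qquad[uv]^\sharp\le C'\big([u]^\sharp*[v]^\flat+[u]^\flat*[v]^\sharp\big).
\end{equation}

\begin{lemma}\label{L44}
Let $\theta\ge0$ and $[\xi]_j\le\theta w_1(t)\alpha_j$, where $\sum\alpha_j\le1/2$. There is a sequence $c$, depending only on $\alpha$, with $\sum c_j\le2$ and
\[
[u(q+\xi)]_n\le\sum_{k\le n}c_{n-k}\,e^{k\theta}\beta_k(t)\,|(\p^ku)(q+\xi)| .
\]
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, Fa\`a di Bruno's formula and Lemma \ref{L41}(a) give
\[
[u(q+\xi)]_n\le\sum_k\beta_k|(\p^ku)(q+\xi)|\sum_{\substack{j_1+\dots+j_k=n\\ j_i\ge1}}\prod_i(\mathbf 1_{j_i=1}+\theta\alpha_{j_i}).
\]
Put $\tilde\alpha_j=\alpha_{j+1}$. The inner sum equals $\sum_l\binom kl\theta^l(\tilde\alpha^{*l})_{n-k}$, and $\binom kl\theta^l\le e^{k\theta}$. Take $c=\sum_{l\ge0}\tilde\alpha^{*l}$.
\end{proof}

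Fix $1\le s<t$ and a species. Consider the characteristics \eqref{flow} with $Q(t)=q$ and one of the conditions
\[
\text{(R)}\quad Z(s)=z,\qquad\qquad\text{(D)}\quad Q(s)=Q_s^0 .
\]
In the variable $\kappa=\kappa_\tau$ we have $dQ/d\kappa=Z$ and $d^2Q/d\kappa^2=\pm\tau^3e$. Hence $\xi(\tau)=Q(\tau)-Q^0_\tau$ solves
\begin{equation}\label{BVP}
\xi(\tau)=\mp\int_s^t\mathsf g(\tau,\tau')\,e\big(\tau',Q^0_{\tau'}+\xi(\tau')\big)\,d\tau',\qquad0\le\mathsf g\le\tau'\min(\kappa_\tau,\kappa_{\tau'}).
\end{equation}
Here $\mathsf g$ equals its upper bound in case (R), and $\tau'\kappa_\tau\kappa_{\tau'}/\kappa_s$ is subtracted in case (D). Since $\int\|\p e\|_{L^\infty}d\tau\lesssim\ve$, equation \eqref{BVP} is a contraction. It has a unique solution, which is smooth in $(q,z)$. Define
\[
\Xi=\mp\int_s^t\lambda_\tau e(\tau,Q^0_\tau+\xi(\tau))\,d\tau,\qquad\Xi_0=\mp\int_s^t\lambda_\tau e(\tau,Q^0_\tau)\,d\tau,\qquad\Xi_1=\Xi-\Xi_0 .
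\]
From $V(s)=Q(s)-Z(s)/s$ we find
\begin{equation}\label{Vs}
V(s)=V^0+\Xi\quad\text{in case (R)},\qquad V(s)=V^0+\Xi/\lambda_s\quad\text{in case (D)}.
\end{equation}

\begin{lemma}\label{L45}
In both cases,
\[
[\Xi]\lesssim\ve\lambda_s,\qquad[\Xi]^\sharp\lesssim\ve,\qquad[\Xi]^\flat+[\Xi_0]^\flat\lesssim\ve\lambda_s^2/s,\qquad[\Xi_1]^\sharp\lesssim\ve^2s^{-1/8}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{xi}
[\xi(\tau)]\lesssim\ve\tau^{-1/2}\lambda_\tau,\qquad[\xi(\tau)]^\sharp\lesssim\ve,\qquad[\xi(\tau)]^\flat\lesssim\ve\tau^{-7/8}\lambda_\tau .
\end{equation}
Run the Picard iteration for \eqref{BVP}, starting from $0$. Suppose that an iterate satisfies the hypothesis of Lemma \ref{L44} with $\theta=\theta_\tau$, and that $[\p\xi]_n\le a_n$ with $\sum a_n\le1$. Then for $0\le\vartheta\le1$,
\begin{equation}\label{comp}
[(\p^ie)(\tau,Q^0_\tau+\vartheta\xi)]\le c*\be_{\cdot,i}(\tau),\qquad[(\p^ie)(\tau,Q^0_\tau+\vartheta\xi)]^\flat\lesssim\ve\tau^{-2},
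\end{equation}
the first for $i\le2$ and the second, by \eqref{low}, for $i\le1$. The sequence $c$ does not depend on $\tau$, so we may integrate in time by \eqref{high} before summing.

The three bounds in \eqref{xi} for the next iterate follow, in order, from
\[
\mathsf g\le\sqrt{\tau'}\,\tau^{-1/2}\lambda_\tau,\qquad\mathsf g\le\lambda_{\tau'},\qquad\int_s^t\mathsf g\,\tau'^{-2}d\tau'\le\kappa_\tau(1+\log\tau).
\]
For the second we differentiate \eqref{BVP} once, which produces $(\p e)(1+\p\xi)$. Since $\tau^{-1/2}\lambda_\tau\le8\theta_\tau$, the induction hypothesis is recovered for small $\ve$. Fatou's lemma transfers \eqref{xi} to the limit, so \eqref{comp} holds for $\xi$.

The first three assertions of the lemma follow in the same way, using $\lambda_\tau\le\lambda_s$ and $\int_s^t\tau^{-2}d\tau=\lambda_s/s$. Finally,
\[
\Xi_1=\mp\int_s^t\!\int_0^1\lambda_\tau\,\xi(\tau)\,U\,d\vartheta\,d\tau,\qquad U=(\p e)(\tau,Q^0_\tau+\vartheta\xi).
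\]
We use the last rule in \eqref{prod}. The terms $[\xi]^\sharp*[U]^\flat$ and $[\xi]^\flat[U]^\sharp_0$ contribute $\int_s^t\ve^2\tau^{-2}d\tau$. The other entries of $[U]^\sharp$ are bounded by a fixed summable sequence convolved with $\be_{\cdot,2}$. They are multiplied by
\[
\lambda_\tau[\xi]^\flat\lesssim\ve s^{-1/8}\,\tau^{-3/4}\lambda_\tau^2,
\]
so \eqref{high} applies.
\end{proof}

\subsection{The Nonlinear Remainder}
\begin{proposition}\label{P46}
If $\|P\|_Y\le\ve$ and $\ve$ is small, then $\|\mathcal R(P)\|_Y\lesssim\ve^2$.
\end{proposition}

\begin{proof}
By Duhamel's formula for $g^\pm$, the rescaled density of one species is the push-forward under $Q(t)$ of two measures: $h^\pm dz\,dv$ at time $1$, and $\mp e(s,v+z/s)(\mu^\pm)'(v)\,dz\,dv\,ds$.

Fix $Z(s)$, or fix $Q(s)$. By unique solvability of \eqref{BVP}, the map $V(s)\mapsto Q(t)$ is a bijection of $\R$. Its inverse is given by \eqref{Vs}. The inverse is increasing, being a smooth bijection at bounded distance from an increasing affine map. So the push-forwards are computed by a change of variables in $v$. We use (R) with $s=1$ for the first measure. For the second we use (D), with $y=Q^0_s$ and $s\,dy=\lambda_sdz$. The density is
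\begin{equation}\label{rep}
\int h^\pm(z,V^0+\Xi)(1+\p\Xi)\,dz\ \mp\ \p\int_1^t\!\!\int\lambda_s\,e(s,Q^0_s)\,\mu^\pm(V^0+\Xi/\lambda_s)\,dz\,ds .
\end{equation}

We shall compose derivatives of $h^\pm$ and $\mu^\pm$ with small shifts. For this we apply Lemma \ref{L44} with $\theta=1$; Lemma \ref{L41}(e) absorbs the factor $e^k$. All remainders below are of the form $\p(\cdots)$, so it suffices to bound $[\cdots]^\sharp$.

\emph{Step 1. The initial data.} The first term of \eqref{rep} equals
\[
\int h^\pm(z,V^0)\,dz+\p\int\Xi\int_0^1h^\pm(z,V^0+\vartheta\Xi)\,d\vartheta\,dz .
\]
After subtracting its contributions to $P_0$ and $L_hP$, we are left with
\[
\p\int\Big(\Xi_1h^\pm(z,V^0)+\Xi^2\int_0^1(1-\vartheta)\,\p_vh^\pm(z,V^0+\vartheta\Xi)\,d\vartheta\Big)dz .
\]
By \eqref{prod} and Lemma \ref{L45}, the integrand satisfies $[\,\cdot\,]^\sharp\lesssim\ve^2\la z\ra^{-2}\la V^0\ra^{-2}$. Lemma \ref{L1} gives the required bound.

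\emph{Step 2. The background, apart from its quadratic term.} Setting $\Xi=0$ in the second term of \eqref{rep} gives its contribution to $L_\mu P$. Up to sign, the rest is
\[
\p\int_1^t\!\!\int e(s,Q_s^0)\big(\Xi_0\,(\mu^\pm)'(V^0)+\Theta\big)\,dz\,ds,
\]
where
\[
\Theta=\Xi_1(\mu^\pm)'(V^0)+\frac{\Xi^2}{\lambda_s}\int_0^1(1-\vartheta)(\mu^\pm)''(V^0+\vartheta\Xi/\lambda_s)\,d\vartheta .
\]
The last integrand satisfies $[\,\cdot\,]\lesssim\la V^0\ra^{-2}$ and $[\,\cdot\,]^\sharp\lesssim\lambda_s^{-1}\la V^0\ra^{-2}$. By Lemma \ref{L45},
\[
[\Theta]^\sharp\lesssim\ve^2s^{-1/8}\la V^0\ra^{-2},\qquad[\Theta]^\flat\lesssim\ve\lambda_s^2s^{-1}\la V^0\ra^{-2}.
\]
Apply \eqref{prod} to $e\,\Theta$, and then Lemma \ref{L1}(ii), which produces a factor $s$. By \eqref{low}, the part $[e]^\flat*[\Theta]^\sharp$ contributes $\int s\cdot\ve s^{-2}\cdot\ve^2s^{-1/8}ds\lesssim\ve^3$. The part $[e]^\sharp*[\Theta]^\flat$ contributes at most
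\[
\ve\int_1^t\lambda_s^2\Big(|e(s)|_0\Big)ds+\ve\sum_k\sup_t\int_1^t\lambda_s^2\,\be_{k,1}(s)\,ds\lesssim\ve^2,
\]
by \eqref{high}.

\emph{Step 3. The quadratic term.} It remains to estimate
\[
\mathcal B=\p\int_1^t\lambda_\tau\int_1^\tau\!\!\int\Upsilon_s\,e(\tau,Q_\tau^0)\,dz\,ds\,d\tau,\qquad\Upsilon_s=e(s,Q^0_s)(\mu^\pm)'(V^0).
\]
Taking absolute values here would produce the divergent integral $\int ds/s$. We use instead that $e=\p\varphi$.

In $\p^n\mathcal B$, let $j$ of the $n+1$ derivatives fall on $\Upsilon_s$. By Lemma \ref{L41}(c), the terms with $j>(n+1)/2$ are controlled by $[\Upsilon_s]^\sharp*[\Xi_0]^\flat$, and are estimated as in Step 2. For the other terms put $k=n-j$, so that $\binom{n+1}j\beta_n\lesssim\ell^j\beta_j\beta_k$. The function $\p^j\Upsilon_s$ is a sum of terms $\binom jl\phi'(Q_s^0)\,\mathsf m(V^0)$, with $\phi=\p^l\varphi(s)$ and $\mathsf m=\p_v^{j-l+1}\mu^\pm$. By \eqref{low} and Lemma \ref{L41}(a),(e),
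\[
\ell^j\beta_j\tbinom jl\,|\phi|_2\,\sup_v\la v\ra^2(|\mathsf m|+|\mathsf m'|)\le\ve s^{-2}b_{j,l},\qquad\sum_{j,l}b_{j,l}\lesssim1 .
\]
So we may normalize $|\phi|_2\le s^{-2}$ and $|\mathsf m|+|\mathsf m'|\le\la v\ra^{-2}$. With $u=\p^ke(\tau)$, we must bound
\[
I_s=\int\phi'(Q^0_s)\,\mathsf m(V^0)\,u'(Q^0_\tau)\,dz .
\]
We use Lemma \ref{L1}(ii) three times.
\begin{itemize}
\item Integrating by parts off $u'$ gives $|I_s|_0\lesssim\kappa_\tau^{-1}s^{-2}\|u\|_\infty$.
\item If $s\le t/2$, then $\kappa_s^{-1}\le2s$. Integrating by parts off $\phi'$ gives $|I_s|_0\lesssim t^{-1}\|u'\|_\infty+\kappa_\tau\|u''\|_\infty$.
\item If $s\ge t/2$, then directly $|I_s|_0\lesssim t^{-1}\|u'\|_\infty$.
\end{itemize}
By \eqref{min},
\[
\int_1^\tau|I_s|_0\,ds\lesssim\|u'\|_\infty+\sqrt{\|u\|_\infty\|u''\|_\infty}.
\]
After multiplication by $\beta_k(t)\lambda_\tau$, the right side is bounded by the two middle terms of \eqref{high}. Summing over $j,l,k$ gives $\|\mathcal B\|_Y\lesssim\ve^2$.
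\end{proof}

\section{Closure of the Iteration and Proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}
\noindent\textbf{Proof of Theorems \ref{T1} and \ref{T2}.}
Let $\|P\|=\|(I-L_\mu)P\|_X$ if $d\ge2$, and $\|P\|=\|P\|_Y$ if $d=1$. By Lemma \ref{L1}, the norm of $P_0$ in $X$ or $Y$ is $O(\ve)$. Propositions \ref{P31}, \ref{P32}, \ref{P43} and \ref{P46} give
\[
\|\mathcal T(P)\|\le C_1(\ve+\|P\|^2)
\]
for small $\|P\|$. Thus $\mathcal T$ preserves the ball $\|P\|\le2C_1\ve$ if $\ve_0$ is small.

Fix $T>1$. The fields of elements of this ball are uniformly Lipschitz, and $\|E\|_\infty\lesssim\|\rho\|_\infty$. Also $|\nabla(\mu^\pm+\fin^\pm)|\lesssim\la v\ra^{-d-1}$. Comparing characteristics, we get for $t\le T$
\begin{equation}\label{Lip}
\|\mathcal N(P_1)(t)-\mathcal N(P_2)(t)\|_\infty\le C_T\int_1^t\|P_1(s)-P_2(s)\|_\infty\,ds .
\end{equation}
The same bound holds for $L_\mu+L_h$, written as in \eqref{Duh} with free characteristics. By Gronwall's lemma it then holds for $\mathcal T$. Hence the iterates $\mathcal T^j(0)$ converge uniformly on $[1,T]\times\R^d$ for every $T$. The limit lies in the ball by lower semicontinuity, and it solves $P=\mathcal N(P)$. Transporting the data by its field gives a global classical solution. Uniqueness follows from \eqref{Lip}.

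For $d\ge2$, \eqref{G1} gives $|P(t)|_{N-4}\lesssim\ve$. For $d=1$, we have $\beta_n\ge2^{-n_0}(R/2)^n(n!)^{-2}$, so $|\p^nP(t)|_0\le C^{n+1}(n!)^2\ve$. Finally,
\[
\|\nabla^n\rho\|_{L^p}=t^{-n-d+d/p}\|\nabla^nP\|_{L^p},\qquad\|E\|_\infty\lesssim t^{-d-1}|P|_1 .\tag*{$\Box$}
\]

\noindent\textbf{Proof of Corollary \ref{Cor}.}
Let $d\ge2$. By \eqref{e2}, $\int t\|\nabla e\|_\infty dt\lesssim\ve$. So the flow \eqref{flow} and its inverse are uniformly Lipschitz, and $\nabla g^\pm$ is bounded. Hence $|\p_tg^\pm|\lesssim t\|e\|_\infty\lesssim\ve t^{-d}$, and we integrate in time.

Let $d=1$, so that $|e|_2\lesssim\ve t^{-2}$ and $|A|_2\lesssim\ve\log t$. The variable $\tilde Z=Z\pm A(t,V)$ satisfies
\[
\dot{\tilde Z}=\mp t\big[e(t,V+Z/t)-e(t,V)\big]+\p_vA(t,V)\,e(t,V+Z/t).
\]
In the coordinates $(\tilde Z,V)$, the vector field and its gradient are therefore $O(\ve t^{-2}(|\tilde Z|+\log2t))$. Along a trajectory $\la\tilde Z\ra$ changes by a bounded factor, so the inverse flow is locally Lipschitz, uniformly in time. The time derivative of $g^\pm(t,x\mp A,v)$ is then $O(\ve t^{-2}\log2t)$ on compact sets.\hfill$\Box$

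\section{Instability and Proof of Theorem \ref{T3}}\label{S6}
Let $T$ be large and $J=10T$. Constants may depend on $M$ and $\mu^\pm$, but not on $T$. Put $b(z,v)=\frac14\sech(\pi z/2)\sech(\pi v/2)$, so that $\hat b(k,\eta)=\sech k\,\sech\eta$. We take
\[
h^-=\sigma Mb,\qquad h^+=\sigma Mb+2\ve\,b\sin(Jv),
\]
with $\ve$ chosen in Step 3. Let $\bar f=\sigma Mb(x-tv,v)$ and $u^\pm=f^\pm-\bar f$. Duhamel's formula along free transport gives
\begin{equation}\label{Vol}
\hat\rho=-i\ve\psi+\widehat{L_\mu\rho}+\mathsf K\hat\rho+\hat{\mathsf r},\qquad
\mathsf r=-\sum_\pm\int_1^t\!\!\int(E\,\p_vu^\pm)(s,x-(t-s)v,v)\,dv\,ds .
\end{equation}
Here $L_\mu$ acts in the unscaled variables,
\[
\psi(t,k)=\sech k\,[\sech(kt-J)-\sech(kt+J)],
\]
and $\mathsf K$ is the integral operator over $s\in[1,t]$, $l\in\R$ with kernel
\[
\mathsf K(t,k;s,l)=\frac M\pi\,\frac{kl\,(t-s)}{1+l^2}\,\sech(k-l)\,\sech(kt-ls).
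\]

\emph{Step 1. Positivity and an upper bound.} By the hypothesis on $\mu$, the kernel $\hat G$ is real and $\int_0^\infty e^{|k|\tau}|\hat G(\tau,k)|\,d\tau\le1/9$. The functions $e^{|k|t}|\mathsf K|$ and $e^{|k|t}|\psi|$ are nondecreasing in $t$. For $\psi$ with $k>0$, this holds because its logarithmic derivative in $\eta=kt$ is
\[
\coth\eta-\tanh(\eta-J)-\tanh(\eta+J)\ge-1 .
\]
Let $\tilde{\mathsf K}$ and $\tilde\psi$ be obtained by applying $(I-L_\mu)^{-1}$. It follows that, pointwise,
\begin{equation}\label{cmp}
\tilde{\mathsf K}/\mathsf K\in[8/9,10/9],\qquad\tilde\psi/\psi\in[8/9,10/9].
\end{equation}
Let $y$ solve $y=\tilde\psi+\tilde{\mathsf K}y$. The kernel $\tilde{\mathsf K}$ has the sign of $kl$, and $\tilde\psi$ has the sign of $k$. By the Neumann series, $ky\ge0$. Thus for $k>0$,
\begin{equation}\label{pos}
y\ge\frac89\psi+\frac89\int_1^t\!\!\int_0^\infty\mathsf K\,y\,dl\,ds .
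\end{equation}

Next, $\frac{|kl|}{1+l^2}\sech(k-l)\le\frac32$. By Schur's test, $\tilde{\mathsf K}(t,\cdot\,;s,\cdot)$ has norm at most $a^2(t-s)/s$ on $L^2$, with $a=\frac32\sqrt M$. Suppose that $w=w_0+\tilde{\mathsf K}w$, and put $U(t)=\int_1^ta^2\frac{t-s}s\|w(s)\|_2\,ds$. Then $U_1=U'+aU/\sqrt t$ satisfies $U_1'\le at^{-1/2}U_1+a^2t^{-1}\|w_0\|_2$. Consequently,
\begin{equation}\label{up}
\|w(t)\|_2\le CT\sup_{s\le t}e^{3(\sqrt{Mt}-\sqrt{Ms})}\|w_0(s)\|_2,\qquad t\le T .
\end{equation}
The same argument applies with the weight $e^{||kt|-J|/4}$ and a larger $a$. It gives
\begin{equation}\label{loc}
\|y(t)\mathbf 1_{|kt|\le J/2}\|_2\le Ce^{C\sqrt T-J/8},\qquad t\le T.
\end{equation}

\emph{Step 2. A lower bound.} Let $t_0=T/100$, $\Psi(t)=1.8\sqrt{Mt}$ and $\chi(\eta)=(1-|\eta-J|/W)_+$, where $W$ is a large constant. Define
\[
c_*=\inf\Big\{\frac{y(t,\eta/t)}{e^{\Psi(t)-\Psi(t_0)}\chi(\eta)}:\ t_0\le t\le T,\ |\eta-J|<W\Big\}.
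\]
In this region $9.9\le k=\eta/t\le1001$, so $\psi$ is bounded below and $c_*>0$. For $t\le t_0+W\sqrt T$, the quotient is at least a constant $c_W>0$ independent of $T$.

For later $t$, restrict \eqref{pos} to $t-s\le W\sqrt T$ and $|ls-\eta|\le W$. There $k-l=O(T^{-1/2})$, so $\frac{kl}{1+l^2}\sech(k-l)\ge0.98$. We have $\chi(\eta+u)+\chi(\eta-u)\ge2(1-|u|/W)_+\chi(\eta)$. Hence, for $W$ large and then $T$ large,
\[
\int_{-W}^W\sech u\;\chi(\eta+u)\,du\ge0.99\,\pi\chi(\eta),\qquad\frac Mt\int_0^{W\sqrt T}r\,e^{\Psi(t-r)-\Psi(t)}dr\ge1.2 .
\]
For the second inequality, note that $\int_0^\infty re^{-0.9r}dr>1.23$. The quotient is thus at least $\frac89\cdot0.98\cdot0.99\cdot1.2\,c_*>1.03\,c_*$. It follows that $c_*\ge c_W$, and
\begin{equation}\label{down}
\|y(T)\|_2\ge cT^{-1/2}e^{1.62\sqrt{MT}}.
\end{equation}

\emph{Step 3. The nonlinear solution.} Let $t_*$ maximize $e^{-1.5\sqrt{Mt}}\|y(t)\|_2$ on $[1,T]$, and set
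\[
\ve=\frac{T^{-10}}{\|y(t_*)\|_2},\qquad\mathsf a(t)=T^{-10}e^{-1.5(\sqrt{Mt_*}-\sqrt{Mt})}.
\]
By \eqref{down} and the choice of $t_*$, for $1\le t\le t_*$,
\begin{equation}\label{eps}
\ve\le e^{-0.1\sqrt{MT}},\qquad\ve\le\mathsf a(t),\qquad\ve\|y(t)\|_2\le\mathsf a(t).
\end{equation}
The smooth local solution persists while $\|E\|_{W^{1,\infty}}$ stays bounded. Suppose that on $[1,t']\subset[1,t_*]$
\begin{equation}\label{boot}
\|\hat\rho(t)\|_2\le2\mathsf a(t),\qquad\|E(t)\|_{W^{1,\infty}}\le T^{-2}.
\end{equation}
Let $\|u\|_*=\sum_\pm\|\la v\ra(u^\pm,\p_xu^\pm,T^{-1}\p_vu^\pm)\|_{L^2_{x,v}}$. We have
\[
(\p_t+v\p_x\pm E\p_v)u^\pm=\mp E\,\p_v(\mu^\pm+\bar f),
\]
and the energy estimate is
\[
\frac d{dt}\|u\|_*\lesssim\big(T^{-1}+T\|E\|_{W^{1,\infty}}\big)\|u\|_*+T\|E\|_{H^1}.
\]
Since $\|E\|_{H^1}\lesssim\|\rho\|_2$ and $\|u(1)\|_*\lesssim\ve$, we get $\|u(t)\|_*\lesssim T^2\mathsf a(t)$. This improves the second bound in \eqref{boot}, because $\|E\|_{W^{1,\infty}}\lesssim\|\rho\|_{H^1}\lesssim\|u\|_*\lesssim T^{-8}$.

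It also gives $\|\mathsf r(t)\|_2\lesssim T^4\mathsf a(t)^2$. Since $\hat G$ is bounded, applying $(I-L_\mu)^{-1}$ costs at most one more factor $T$. By \eqref{Vol} and \eqref{up},
\[
\|\hat\rho(t)+i\ve y(t)\|_2\lesssim T^6\sup_{s\le t}e^{3(\sqrt{Mt}-\sqrt{Ms})}\mathsf a(s)^2=T^6\mathsf a(t)^2\le T^{-4}\mathsf a(t).
\]
This improves the first bound in \eqref{boot}. By continuity, all these estimates hold up to $t_*$.

With \eqref{loc} we conclude that $\|\hat\rho(t_*)\mathbf 1_{|kt_*|\ge J/2}\|_2\ge T^{-10}/2$. Therefore
\[
t_*^{11}\|\p_x^{11}\rho(t_*)\|_2\gtrsim J^{11}T^{-10}\to\infty .
\]

Finally, $b$ is analytic and decays exponentially in a complex strip. For $\gamma\ge2$, the Leibniz rule gives
\[
\|\fin^\pm-f_*\|_{G^\gamma_R}\le C_R\,\ve\sum_i\frac{(RJ)^i}{(i!)^\gamma}\le C_R\,\ve\exp\big(\gamma(RJ)^{1/\gamma}\big).
\]
By \eqref{eps}, this tends to zero if $\gamma>2$, or if $\gamma=2$ and $R\le M/5000$. Taking $T=T_j\to\infty$ proves Theorem \ref{T3}.\hfill$\Box$

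\section{Appendix}
\noindent\textbf{Proof of Lemma \ref{L1}.}
The kernel of $(I-\Delta)^{-1}$ and its gradient are integrable. Part (i) follows by scaling, since $D_2=D_0-I=t^{-1}\nabla\cdot D_1$.

For the first estimate in (ii), note that $Q^0_s=V^0+z/s$. So the $L^1$ norm is $Cs^d\|u\|_1$. The $L^\infty$ norm is at most $C\min(\kappa_s^{-d}\|u\|_1,t^d\|u\|_\infty)$, and $\min(\kappa_s^{-1},t)\le2s$. The second estimate is immediate.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{L2}.}
We use Gelfand's weighted version of the Paley--Wiener theorem \cite{GRS,GLS}. Let $\mathsf w\ge1$ be continuous and submultiplicative on $[0,\infty)$, with $\mathsf w(0)=1$ and $u^{-1}\log\mathsf w(u)\to0$ at infinity. Suppose that $\mathsf k\in L^1(\mathsf w\,du)$ and that its Laplace transform differs from $1$ on the closed right half-plane. Then $\delta_0-\mathsf k$ is invertible in the convolution algebra $\mathbb C\delta_0\oplus L^1(\mathsf w\,du)$.

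Take $\mathsf w=(1+u)^n$ with $n$ arbitrary. By Assumption \ref{A2} and smoothness of inversion, $(\delta_0-\sigma a\mathsf k_\omega)^{-1}$ depends smoothly on $(a,\omega)$ in this algebra. Write $\Gamma=a\tilde\Gamma$, where
\[
\tilde\Gamma=\sigma\mathsf k_\omega*(\delta_0-\sigma a\mathsf k_\omega)^{-1}=\sigma\mathsf k_\omega+\sigma a\,\mathsf k_\omega*\tilde\Gamma .
\]
The first formula shows that all $(a,\omega)$-derivatives of $\tilde\Gamma$ are $O(1/\mathsf w)$. Differentiating the second extends this to derivatives in $u$. Also $\tilde\Gamma=0$ at $u=0$. In particular $\hat G$ is bounded.

Put $\hat H_\tau(\xi)=-i\omega\,\Gamma(a,\omega,|\xi|)$, with $\omega=\xi/|\xi|$ and $a=(1+|\xi|^2/\tau^2)^{-1}$. Then $K_\tau=\nabla\cdot H_\tau$, and
\begin{equation}\label{sym}
|\xi|^{|\alpha|}|\p^\alpha\hat H_\tau(\xi)|\lesssim\frac{|\xi|\la\xi\ra^{|\alpha|}}{(1+|\xi|^2/\tau^2)\,\mathsf w(|\xi|)},\qquad|\alpha|\le d+1 .
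\end{equation}
Suppose that a symbol $\mathsf s$ is supported in $|\xi|\sim2^i$ and satisfies $|\xi|^{|\alpha|}|\p^\alpha\mathsf s|\le A$ for $|\alpha|\le d+1$. Then its kernel has $|\cdot|_0$ norm at most $CA(1+2^{id})$. Summing the dyadic pieces of \eqref{sym} gives $|H_\tau|_j\le C_j\min(1,\tau)$.

Now let $d=1$ and $\|\mu\|_{G^2_{R_0}}<\infty$. For $i\le2$ we have $|u^j\hat\mu^{(i)}(u)|\lesssim(j+1)^2(j!)^2R_0^{-j}$. Since $e^{\sqrt x}\le2\sum x^j/(2j)!$ and $(2j)!\ge2^j(j!)^2$, it follows that $|\hat\mu^{(i)}(u)|\lesssim e^{-\sqrt{R_0|u|}}$. So \eqref{sym} holds with $\mathsf w=e^{\sqrt{R_0u}/2}$. Moreover,
\[
u^je^{-\sqrt{R_0u}/3}\le(2j)!\,(9/R_0)^j\le(j!)^2(36/R_0)^j .
\]
Dyadic summation for the symbol $\xi^j\hat H_\tau$ gives $|\p^jH_\tau|_0\lesssim(j+1)^2(j!)^2(36/R_0)^j$. The bound on $\mathsf h_j$ follows.\hfill$\Box$

\end{document}
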